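\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rel}[1]{\langle #1\rangle}

\title[General elliptic operators in uniform domains]{Green's Function and Harmonic Measure for General Elliptic Operators in Uniform Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove bilateral exponential estimates for the Green's function of
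\[
\cL u=-\Div(A\nabla u+\bb u)+\bc\cdot\nabla u-\omega u
\]
in a bounded uniform domain in $\R^n$, $n\ge3$. The matrix $A$ is bounded and measurable, the lower order terms are form bounded, and the form of $\cL$ is coercive. No sign, symmetry, continuity or further smallness is assumed, and small complex perturbations are allowed. The logarithm of the ratio to the classical Green's function equals the first term of the Born series, up to an explicit error which is quadratic in $A-I$, $\bb$ and $\bc$. With $m$ terms of the series the error decreases geometrically in $m$. We deduce an exponential formula for the density of elliptic measure. These results extend the estimates of Frazier, Nazarov and Verbitsky from nonnegative potentials to all coefficients of the operator.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $\Omega\subset\R^n$ ($n\ge3$) is a bounded uniform domain. Thus $\Omega$ has interior corkscrews and Harnack chains, but nothing is required of its complement. We write $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, and we denote by $G$ and $H^x$ the Green's function and harmonic measure of the Laplacian.

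Suppose $\omega\ge0$ is a measure whose form bound relative to $-\triangle$ is less than $1$. Then the Green's function $\cG$ of $-\triangle-\omega$ satisfies
\begin{equation}\label{fnv}
e^{\cB}\le \frac{\cG(x,y)}{G(x,y)}\le e^{C\cB},\qquad \cB=\int_\Omega\frac{G(x,\xi)\,G(\xi,y)}{G(x,y)}\,d\omega(\xi).
\end{equation}
The upper bound is due to Frazier, Nazarov and Verbitsky \cite{FNV}; for the lower bound see also \cite{GH}. Frazier and Verbitsky \cite{FV} obtained the corresponding estimates for Martin's kernel and harmonic measure. So the first term of the Born (Neumann) series determines the size of the whole sum, even when $\cG/G$ is unbounded.

The proof of \eqref{fnv} uses the positivity of every term of the series. Positivity is lost for potentials of variable sign, and the last remark of \cite{FV} asks which assumptions on the quadratic form could replace it. It is also lost for drifts and for changes of the leading coefficients. In the last case the terms of the series are singular integrals, there is no Feynman--Kac formula, and the two harmonic measures may be mutually singular \cite{CFK}. We show that an exponential law holds for all of these perturbations, and that boundedness and coercivity of the form suffice.

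Let $W=W_0^{1,2}(\Omega)$, and let $\|\cdot\|$ be the $L^2$ norm. We consider operators $\cL:W\to W^*$ given by bilinear forms
\begin{equation}\label{form}
\fa(\varphi,\psi)=\int_\Omega\big(A\nabla\varphi\cdot\nabla\psi+\varphi\,\bb\cdot\nabla\psi+\psi\,\bc\cdot\nabla\varphi\big)\,d\xi-\int_\Omega\varphi\psi\,d\omega .
\end{equation}
The coefficients may be complex, and $\omega$ is a measure. We fix $0<\lambda\le1\le\Lambda$ and always assume
\begin{equation}\label{bounded}
|A|\le\Lambda,\qquad \int_\Omega|\varphi|^2\big((|\bb|^2+|\bc|^2)\,d\xi+d|\omega|\big)\le\Lambda\|\nabla\varphi\|^2,\quad\varphi\in W.
\end{equation}
We call $\cL$ \emph{coercive} if its coefficients are real, $Ae\cdot e\ge\lambda|e|^2$ for $e\in\R^n$, and $\fa(\varphi,\varphi)\ge\lambda\|\nabla\varphi\|^2$ for real $\varphi\in W$. We call it \emph{symmetric} if $A=A^T$ and $\bb=\bc$. The \emph{data} are $n$, $\lambda$, $\Lambda$ and the uniformity constants of $\Omega$.

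Solutions of $\cL w=0$ need not be locally bounded, so we average Green's function over arbitrarily small balls. For a ball $B$, let $\mu_B(\varphi)$ be the mean of $\varphi$ over $\Omega\cap B$. Given distinct $x,y\in\Omega$, let $X=B(x,s)$ and $Y=B(y,t)$, where
\begin{equation}\label{radii}
0<s\le10^{-4}\min(\delta(x),|x-y|),\qquad 0<t\le10^{-4}\min(\delta(y),|x-y|),
\end{equation}
and set $\cG(X,Y)=\mu_X(\cL^{-1}\mu_Y)$.

We compare $\cL$ with a symmetric coercive operator $\cL_0$, such as $-\triangle$. Put
\[
u=\cL_0^{-1}\mu_Y,\qquad v=\cL_0^{-1}\mu_X,\qquad \cG_0=\mu_X(u),\qquad \fp=\fa_0-\fa .
\]
With $d(\xi)=\min(|\xi-x|+s,\,|\xi-y|+t)$, define a measure $\nu$ by
\begin{equation}\label{nu}
\begin{aligned}
d\nu={}&|A-A_0|^2\big(|\nabla\log u|^2+|\nabla\log v|^2+d^{-2}\big)\,d\xi\\
&+\big(|\bb-\bb_0|^2+|\bc-\bc_0|^2\big)\,d\xi+d|\omega-\omega_0| .
\end{aligned}
\end{equation}
The first Born term and the error term are
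\begin{equation}\label{BQ}
\cB=\frac{\fp(u,v)}{\cG_0},\qquad \cQ=\frac1{\cG_0}\int_\Omega uv\,d\nu .
\end{equation}

\begin{Thm}\label{main}
There are $\epsilon>0$ and $C>0$, depending only on the data, with the following property. Let $\cL_0$ be symmetric and coercive. Let $\cL$ be coercive or, more generally, suppose that
\begin{equation}\label{close}
|\fa(\varphi,\psi)-\fa_1(\varphi,\psi)|\le\epsilon\|\nabla\varphi\|\,\|\nabla\psi\|,\qquad\varphi,\psi\in W,
\end{equation}
for some coercive operator $\cL_1$. Then, for all $X,Y$ as in \eqref{radii},
\begin{equation}\label{mainest}
e^{\re\cB-C(1+\cQ)}\le\frac{|\cG(X,Y)|}{\cG_0}\le e^{\re\cB+C(1+\cQ)} .
\end{equation}
In particular $\cG(X,Y)\ne0$. Moreover $\cQ\le C\log\big(|x-y|^2/(st)\big)$.
\end{Thm}

The term $\cB$ appears on both sides with coefficient $1$, so all its cancellations are kept. The operators $\cL$ and $\cL_0$ need not be close. For the leading coefficients alone, the theorem takes the following pointwise form.

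\begin{Cor}\label{cor}
Let $-\Div A\nabla$ be coercive, with Green's function $G_A$. Then for all $x\neq y$,
\begin{equation}\label{corest}
\begin{aligned}
&\left|\log\frac{G_A(x,y)}{G(x,y)}+\int_\Omega\frac{(A-I)\nabla_\xi G(\xi,y)\cdot\nabla_\xi G(x,\xi)}{G(x,y)}\,d\xi\right|\\
&\qquad\le C+C\int_\Omega\frac{G(x,\xi)\,G(\xi,y)}{G(x,y)}\,\frac{|A(\xi)-I|^2}{\delta(\xi)^2}\,d\xi ,
\end{aligned}
\end{equation}
where $C$ depends only on the data.
\end{Cor}

The last integral is the exponent in \eqref{fnv} for the potential $|A-I|^2\delta^{-2}$. Its boundedness is a condition of square Dini type. Under that condition, $G_A\approx G$ \emph{if and only if} the integral on the left is bounded.

The next theorem removes the gap between the exponents in \eqref{fnv} and \eqref{mainest}. Let $\cG_\zeta$ be the quantity $\cG(X,Y)$ for the operator $\cL_\zeta=\cL_0+\zeta(\cL-\cL_0)$. For small $\zeta$, write $\log(\cG_\zeta/\cG_0)=\sum_{j\ge1}\cB_j\zeta^j$. Then $\cB_1=\cB$, and $\cB_j$ is a universal polynomial in the first $j$ terms of the Born series for $\cG(X,Y)/\cG_0$.

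\begin{Thm}\label{allorders}
There are $C>0$, $\vartheta\in(0,1)$ and an array of real numbers $(c_{m,j})$, all depending only on the data, such that for coercive $\cL$, symmetric coercive $\cL_0$ and every $m\ge1$,
\[
\Big|\log\frac{\cG(X,Y)}{\cG_0}-\cB-\sum_{j=2}^mc_{m,j}\cB_j\Big|\le C\vartheta^m(1+\cQ).
\]
\end{Thm}

Thus $C\log\log\big(|x-y|^2/(st)\big)$ terms of the Born series determine Green's function within a constant factor, whether or not the series converges.

For harmonic measure, take $\cL_0=-\triangle$, fix $x\in\Omega$, and let $s=10^{-5}\delta(x)$. Let $M(\xi,z)$, $z\in\partial\Omega$, be Martin's kernel normalized by $M(x,z)=1$, and let $Pf$ be the harmonic extension of $f$. Define
\begin{gather*}
d\nu_0=\big(|A-I|^2\delta^{-2}+|\bb|^2+|\bc|^2\big)\,d\xi+d|\omega|,\\
\cB(z)=\fp(M(\cdot,z),v),\qquad \cQ(z)=\int_\Omega M(\xi,z)\,v(\xi)\,d\nu_0(\xi).
\end{gather*}
The function $\cQ$ is a balayage of the kind used in \cite{FV}.

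\begin{Thm}\label{harm}
There are $C,C_1>0$ and $p>1$, depending only on the data, such that the following hold.

\smallskip
(A) Let $\cL$ be coercive, with the same coefficients as $-\triangle$ outside some compact subset of $\Omega$. For $f\in C(\partial\Omega)$, let $u_f\in Pf+W$ solve $\cL u_f=0$. Then $\mu_X(u_f)=\int fk\,dH^x$, where $k$ is independent of $f$ and
\begin{equation}\label{kest}
e^{\cB(z)-C(1+\cQ(z))}\le k(z)\le e^{\cB(z)+C(1+\cQ(z))},\qquad z\in\partial\Omega .
\end{equation}

(B) Let $\cL=-\Div A\nabla$ be coercive, with elliptic measure $H_A^x$, and suppose
\begin{equation}\label{expint}
\int_{\partial\Omega}e^{C_1\cQ}\,dH^x<\infty .
\end{equation}
Then the integrals defining $\cB$, taken over $\{\delta>1/j\}$, converge in $L^2(dH^x)$ as $j\to\infty$. Moreover $dH_A^x=k\,dH^x$, where $k\in L^p(dH^x)$ satisfies \eqref{kest} almost everywhere.
\end{Thm}

Condition \eqref{expint} has the form of the gauge criterion of \cite{FV}, applied to the potential $|A-I|^2\delta^{-2}$.

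\medskip
\noindent{\bf Remarks.} 1. The closest earlier result for leading coefficients is the asymptotic formula of Kozlov and Maz'ya \cite{KM}; see also \cite{MM}. It too has a linear term and a quadratic error in the exponent. It concerns a flat boundary point and coefficients close to constants. Ancona \cite{An} proved comparability of Green's functions under Dini type conditions. Fefferman, Kenig and Pipher \cite{FKP} showed that a Carleson condition on the square of the perturbation preserves the $A_\infty$ property. Theorem \ref{harm}(B) gives a pointwise formula for the density.

2. The quadratic error has the right order. Let $\Omega=(0,1)^n$ and $A_\pm=I\pm a(e_1\otimes e_2+e_2\otimes e_1)$, with $0<a\le\frac12$. Let $y$ be the center of the cube, and let $x=(r,r,\frac12,\dots,\frac12)$ with $r$ small. A linear change of variables and the boundary Harnack principle give $G(x,y)\approx r^2$ and $G_{A_\pm}(x,y)\approx r^{\kappa_\pm}$, where $\kappa_\pm=\pi/(\frac\pi2\pm\arcsin a)$. The two Born terms cancel, while $\kappa_++\kappa_--4\ge ca^2$. So for one sign the left side of \eqref{corest} is at least $ca^2\log(1/r)-C$. On the other hand $\cQ\le Ca^2\log(1/r)$.

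3. Theorem \ref{main} covers every real distribution $\sigma$ satisfying
\[
-\Lambda_0\|\nabla\varphi\|^2\le\langle\sigma,\varphi^2\rangle\le\lambda_0\|\nabla\varphi\|^2,\qquad\lambda_0<1 .
\]
Indeed, by \cite{JMV} such a $\sigma$ equals $\Div\Gamma-|\Gamma|^2$ with $|\Gamma|^2$ form bounded. Any representation $\sigma=\Div\Gamma+\omega$ obeying \eqref{bounded} may be used, with $\bb=\bc=\Gamma$. This gives the estimates asked for in \cite{FV} under form bounds alone.

4. The proof uses a boundary Harnack principle for all coercive operators, Theorem \ref{bhp}, although their solutions may violate the interior Harnack inequality. For other boundary Harnack principles in rough domains see \cite{Aik}, \cite{LS}, \cite{Ha}, and \cite{MP}, which treats divergence-free form bounded drifts.

5. We do not treat $n=2$, non-uniform domains, or forms that are only nonnegative. When lower order terms reach the boundary, we estimate Green's function but do not solve the Dirichlet problem.

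\section{A boundary Harnack principle for coercive operators}\label{sec2}

Constants depend only on the data unless we say otherwise. Functions in $W$ are quasi-continuous and extended by zero. By \eqref{bounded}, $|\omega|$ does not charge sets of capacity zero. Hence inequalities between such functions that hold a.e.\ in an open set also hold $|\omega|$-a.e.\ there. The transposed operator $\cL^t$, with form $\fa(\psi,\varphi)$, is again of type \eqref{form}.

For open $D\subset\R^n$, let $W(D)=W_0^{1,2}(\Omega\cap D)$. A \emph{solution in $D$} is a function $w\in W$ with $\fa(w,\varphi)=0$ for all $\varphi\in W(D)$. A \emph{supersolution in $D$} is a real $h\in W$ such that $h\ge0$ in $D$ and $\fa(h,\varphi)\ge0$ for $0\le\varphi\in W(D)$. A \emph{global supersolution} is a nonzero supersolution in $\R^n$.

Balls $B=B(z,r)$ over which we average have $z\in\overline\Omega$ and $r\le4\operatorname{diam}\Omega$, so that $|\Omega\cap B|\approx r^n$. We put
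\[
\|w\|_B=\mu_B(|w|^2)^{1/2},\qquad [h]_B=\exp\mu_B(\log h).
\]
Sobolev's inequality gives
\begin{equation}\label{sob}
\|\varphi\|_B\le Cr^{1-n/2}\|\nabla\varphi\|,\qquad\varphi\in W.
\end{equation}
A \emph{cutoff} at scale $r$ is a smooth function $0\le\eta\le1$ whose gradient is bounded by $C/r$ and supported in a ball of radius $Cr$. By Sobolev's inequality, multiplication by a cutoff is bounded on $W$.

The forms \eqref{form} are \emph{local}: $\fa(\varphi,\psi)=0$ whenever $\varphi\psi=0$ a.e. They also satisfy
\begin{equation}\label{comm}
\begin{aligned}
J_\eta(\varphi,\psi)&:=\fa(\eta\varphi,\psi)-\fa(\varphi,\eta\psi)\\
&=\int\nabla\eta\cdot\big(\varphi A^T\nabla\psi-\psi A\nabla\varphi+(\bc-\bb)\varphi\psi\big)\,d\xi .
\end{aligned}
\end{equation}
So $J_\eta(\varphi,\psi)$ depends only on the values of $\varphi,\psi$ where $\nabla\eta\ne0$. For a cutoff $\eta$ we have $|J_\eta(\varphi,\psi)|\le C\|\nabla\varphi\|\,\|\nabla\psi\|$.

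The first two lemmas adapt arguments from \cite{JMV}, together with the usual chaining for BMO in uniform domains \cite{Jo}.

\begin{Lemma}\label{cacc}
(A) Let $\cL$ satisfy \eqref{close} with $\epsilon\le\lambda/2$. Suppose $w\in W$ and $|\fa(w,\varphi)|\le F\|\nabla\varphi\|$ for $\varphi\in W(D)$. Then, for every cutoff $\eta$ supported in $D$,
\[
\|\nabla(\eta w)\|\le C(\|w\nabla\eta\|+F).
\]

(B) Let $\cL$ be coercive, and let $h$ be a supersolution in $D$. Then for $\kappa>0$ and $\varphi\in W(D)$,
\[
\|\varphi\,\nabla\log(h+\kappa)\|\le C\|\nabla\varphi\| .
\]
\end{Lemma}

\begin{proof}
(A) We have $\frac\lambda2\|\nabla(\eta w)\|^2\le|\fa(w,\eta^2\bar w)|+|J_\eta(w,\eta\bar w)|$. By \eqref{comm} and \eqref{bounded}, the right side is at most
\[
C(F+\|w\nabla\eta\|)\,(\|\nabla(\eta w)\|+\|w\nabla\eta\|).
\]

(B) We may take $\varphi\in C_0^\infty(\Omega\cap D)$ real. Put $g=\nabla\log(h+\kappa)$ and $\varrho=h/(h+\kappa)\in[0,1]$. Testing with $\varphi^2/(h+\kappa)$ gives
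\[
0\le\int\big((Ag+\varrho\bb)\cdot(2\varphi\nabla\varphi-\varphi^2g)+\varphi^2\bc\cdot g\big)\,d\xi-\int\varrho\varphi^2\,d\omega .
\]
Hence $\lambda\|\varphi g\|^2\le C\|\varphi g\|\,\|\nabla\varphi\|+C\|\nabla\varphi\|^2$.
\end{proof}

In the rest of this section $\cL$ is coercive.

\begin{Lemma}\label{jn}
There are $K\ge2$ and $\gamma>0$ with the following property. Let $h$ be a supersolution in $KB$ which is not a.e.\ zero in $B$. Then $0<[h]_B<\infty$, and
\begin{equation}\label{jnest}
\mu_B\big(e^{\gamma|\log h-\log[h]_B|}\big)\le C .
\end{equation}
If $B'\subset B$ has radius comparable to that of $B$, then $[h]_{B'}\approx[h]_B$. If in addition $2B'\subset B$ and $h$ is a solution in $2B'$, then
\begin{equation}\label{means}
\|h\|_{B'}\approx\mu_{B'}(h)\approx[h]_B .
\end{equation}
\end{Lemma}

\begin{proof}
Let $f=\log(h+\kappa)$. By Lemma \ref{cacc}(B) and Poincar\'e's inequality, $f$ has BMO norm at most $C$ in $2Q$ for every ball $Q$ with $4Q\subset\Omega\cap KB$.

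Cover $\Omega\cap B$, with bounded overlap, by balls $Q=B(\xi,r_Q)$, where $\xi\in\Omega\cap B$ and $r_Q=\min(\delta(\xi),r)/8$. Since $\Omega$ is uniform, each $Q$ is joined to a fixed corkscrew ball $Q_0\subset B$ by a Harnack chain of at most $C\log(r/r_Q)$ balls. If $K$ is large, their fourfold dilates lie in $\Omega\cap KB$. The John--Nirenberg inequality then gives, for small $\gamma$,
\[
\int_Qe^{\gamma|f-\mu_{Q_0}(f)|}\,d\xi\le C(r/r_Q)^{C\gamma}|Q| .
\]
The corkscrew condition makes $\partial\Omega$ porous, so $|\{\xi\in\Omega\cap2B:\delta(\xi)<ar\}|\le Ca^cr^n$ for $0<a<1$. For small $\gamma$, the sum over $Q$ is therefore at most $Cr^n$. By Jensen's inequality we may replace $\mu_{Q_0}(f)$ with $\mu_B(f)$. Since $h>0$ on a subset of $B$ of positive measure, $\mu_B(f)$ stays bounded as $\kappa\to0$. This proves \eqref{jnest}. Another use of Jensen's inequality gives $[h]_{B'}\approx[h]_B$.

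If $h$ is a solution in $2B'$, Lemma \ref{cacc}(A) and Sobolev's inequality give a weak reverse H\"older inequality there, from $L^2$ to $L^{2n/(n-2)}$. By the standard interpolation and absorption argument, the exponent on its right side can be lowered. Thus
\[
[h]_{B'}\le\mu_{B'}(h)\le\|h\|_{B'}\le C\mu_{2B'}(h^\gamma)^{1/\gamma}\le C[h]_B .\qedhere
\]
\end{proof}

In particular, a global supersolution $h$ is positive a.e.\ in $\Omega$, and $|\nabla\log h|^2$ is form bounded. Its means $[h]_B$ are comparable on nearby balls of comparable size. We use these facts, and \eqref{means}, without further comment.

\begin{Lemma}\label{flux}
Let $B$ have radius $r\le\operatorname{diam}\Omega$, and let $D\supset4KB$ be open. Let $f\ge0$ be bounded, nonzero, and zero outside $\Omega\cap B$. Define $v\in W(D)$ by $\fa(\varphi,v)=\int f\varphi$ for $\varphi\in W(D)$. Let $w$ be a solution in $4B$, and let $h$ be a supersolution in $D$ which is not a.e.\ zero in $B$. Then
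\[
\Big|\int fw\Big|\le Cr^{n-2}\|w\|_{4B}\,[v]_B,\qquad \int fh\ge c\,r^{n-2}[h]_B\,[v]_B .
\]
\end{Lemma}

\begin{proof}
Testing with $v^-$ and using locality shows that $v\ge0$. So $v$ is a supersolution for $\cL^t$ in $D$, and a solution in $D\setminus\overline B$. It is not zero in $B$, because $\int fv=\fa(v,v)>0$. By homogeneity we may assume $[v]_B=[h]_B=1$.

Let $\eta$ be a cutoff equal to $1$ on $2B$ and supported in $3B$. Let $\zeta$ be a cutoff equal to $1$ on $3B\setminus2B$ and supported in $S=\frac72B\setminus\frac32\overline B$. Then $\int fw=J_\eta(w,v)=J_\eta(\zeta w,\zeta v)$. Lemma \ref{cacc}(A) gives
\[
\Big|\int fw\Big|\le Cr^{-2}\|w\|_{L^2(S)}\|v\|_{L^2(S)} .
\]
Covering $\Omega\cap S$ by balls of radius $r/8$ and applying \eqref{means} in $4B$, we get $\|v\|_{L^2(S)}\le Cr^{n/2}$. This proves the first inequality.

For the second, let $q=(v-h^+)^+$ and $g=v-q$. Both are nonnegative and belong to $W(D)$, and $g=\min(v,h)$ in $D$. Since $(h-g)q=0$, locality gives $\fa(g,q)=\fa(h,q)\ge0$. Hence, by \eqref{sob},
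\[
\int fh\ge\int fg=\fa(g,g)+\fa(g,q)\ge\lambda\|\nabla g\|^2\ge c\,r^{n-2}[g]_B^2 .
\]
Finally $\log[g]_B\ge-\mu_B(|\log h|+|\log v|)\ge-C$, by \eqref{jnest}.
\end{proof}

\begin{Thm}\label{bhp}
Let $\cL$ be coercive, and let $B$ have radius at most $\operatorname{diam}\Omega$.

\smallskip
(A) Let $w$ be a solution in $4B$, and let $h$ be a supersolution in $4KB$ which is not a.e.\ zero in $B$. Then $[h]_B\,|w|\le C\|w\|_{4B}\,h$ a.e.\ in $B$.

\smallskip
(B) Let $h$ be a global supersolution which is a solution in $2B$, and let $w$ be a solution in $\frac12B$. Then there is a number $\kappa$ such that, for $0<\tau\le\frac18$,
\[
|\kappa|\le C\frac{\|w\|_B}{\|h\|_B},\qquad |w-\kappa h|\le C\tau^\alpha\frac{\|w\|_B}{\|h\|_B}\,h\quad\text{a.e.\ in }\tau B .
\]
Here $\alpha>0$ depends only on the data.
\end{Thm}

\begin{proof}
We may assume $w$ is real. Part (A) follows from Lemma \ref{flux}, since $f$ is arbitrary.

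By (A), $|w/h|\le C\|w\|_B/\|h\|_B$ in $\Omega\cap\frac18B$. Let $B'$ be concentric with $B$, with $4KB'\subset\frac18B$. Let $m_1<m_2$ be the essential infimum and supremum of $w/h$ in $\Omega\cap4KB'$. The functions $w-m_1h$ and $m_2h-w$ are nonnegative solutions in $4KB'$, with sum $(m_2-m_1)h$. One of them, say $g$, satisfies
\[
[g]_{B'}\approx\|g\|_{B'}\ge\tfrac12(m_2-m_1)\|h\|_{B'}\ge c(m_2-m_1)\|h\|_{4B'} .
\]
Apply (A) to the solution $h$ and the supersolution $g$. It gives $g\ge c(m_2-m_1)h$ in $B'$. So the oscillation of $w/h$ decreases by a fixed factor from $4KB'$ to $B'$, and iteration proves (B).
\end{proof}

\section{Estimates near one pole}\label{sec3}

We adopt the notation of Theorem \ref{main}, with $\epsilon\le\lambda/2$ to be chosen. We follow a solution of $\cL$ through a sequence of balls shrinking to $x$. An iteration of Campanato type shows that it stays close to multiples of $u$, in a square summable sense. We then compute how the multiple changes from each ball to the next.

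Let $0<\tau\le1/(8K)$; it will be fixed below. Put $r_k=32s\,\tau^{k-N}$ for $0\le k\le N$, where $N\ge0$ is the largest integer for which $r_0\le|x-y|/100$. Let $B_k=B(x,r_k)$, and write $\|\cdot\|_k$ and $[\cdot]_k$ for the means over $B_k$. Choose cutoffs as follows:
\[
\zeta_k=1\text{ on }\tfrac12B_k,\quad\operatorname{supp}\zeta_k\subset B_k;\qquad \eta_k=1\text{ on }\tfrac18B_k,\quad\operatorname{supp}\eta_k\subset\tfrac14B_k .
\]
For $k<N$, the function $\phi_k=(\eta_k-\eta_{k+1})v$ vanishes outside $S_k=\frac14B_k\setminus\frac18B_{k+1}$.

Both $u$ and $v$ are global supersolutions for $\cL_0$. They are solutions outside $\overline Y$ and $\overline X$, respectively. Lemma \ref{flux} with $D=\R^n$ gives
\begin{equation}\label{G0}
\cG_0\approx r_k^{n-2}\|u\|_k\,[v]_k .
\end{equation}
Let $\eta$ be any cutoff at scale $r_k$ which equals $1$ on $\frac1{16}B_k$ and is supported in $B_k$. Since $X\subset\frac1{32}B_k$, Lemma \ref{cacc}(A) and \eqref{means} give
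\begin{equation}\label{energy}
\|\nabla(\zeta_ku)\|\le Cr_k^{n/2-1}\|u\|_k,\qquad\|\nabla((1-\eta)v)\|\le Cr_k^{n/2-1}[v]_k .
\end{equation}
In particular $\|\nabla\phi_k\|\le C_\tau r_k^{n/2-1}[v]_k$.

We measure the perturbation at scale $r_k$ by
\[
\beta_k^2=\frac{1}{r_k^{n-2}\|u\|_k^2}\int_{B_k}u^2\,d\nu,\qquad \beta_k'^{\,2}=\frac1{r_k^{n-2}[v]_k^2}\int_{S_k}v^2\,d\nu .
\]

\begin{Lemma}\label{beta}
We have
\begin{align}
|\fp(u,\varphi)|&\le C\beta_k\,r_k^{n/2-1}\|u\|_k\,\|\nabla\varphi\|,&&\varphi\in W(B_k),\label{pu}\\
|\fp(\varphi,\phi_k)|&\le C_\tau\beta_k'\,r_k^{n/2-1}[v]_k\,\|\nabla\varphi\|,&&\varphi\in W,\label{pv}
\end{align}
and $\sum_{k\le N}\beta_k^2+\sum_{k<N}\beta_k'^{\,2}\le C_\tau\cQ$.
\end{Lemma}

\begin{proof}
Let $\Gamma=|\nabla\log u|+|\nabla\log v|+1/d$. By Lemma \ref{cacc}(B) and Hardy's inequality in $\R^n$, we have $\|\Gamma\varphi\|\le C\|\nabla\varphi\|$. Also $|\nabla u|\le\Gamma u$ and $|\nabla\phi_k|\le C_\tau\Gamma v$. Now \eqref{pu} and \eqref{pv} follow by applying the Cauchy--Schwarz inequality to each of the four terms of $\fp$. For instance,
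\[
|\varphi\,(\bc-\bc_0)\cdot\nabla u|\le\big(|\bc-\bc_0|\,u\big)\big(\Gamma|\varphi|\big).
\]

Cover $\Omega\cap S_k$ by balls $B'$ of radius $r_{k+1}/100$ centered in this set. Then $v$ is a solution in $8B'$, and Theorem \ref{bhp}(A) gives $v/[v]_k\le C_\tau u/\|u\|_k$ on $S_k$. By \eqref{G0}, $\beta_k'^{\,2}\le C_\tau\cG_0^{-1}\int_{S_k}uv\,d\nu$. The sets $S_k$ have bounded overlap, so $\sum\beta_k'^{\,2}\le C_\tau\cQ$.

Theorem \ref{bhp}(A) also gives $u/\|u\|_k\le Cv/[v]_k$ on $B_k$. With $I_k=r_k^{n-2}\|u\|_k^2$, this and \eqref{G0} yield
\begin{equation}\label{uuv}
u^2/I_k\le C\,uv/\cG_0\quad\text{on }B_k .
\end{equation}
Let $I(r)=\int_{B(x,r)}u^2|\xi-x|^{-2}d\xi$. For $r\le r_0$, Hardy's inequality and Lemma \ref{cacc}(A) give
\[
I(r)\le Cr^{-2}\int_{B(x,2r)\setminus B(x,r)}u^2\,d\xi\le C\big(I(2r)-I(r)\big).
\]
Hence $I(r_k)\approx I_k$ and $I(r)\le\frac{C}{C+1}I(2r)$, so that $\sum_{k\le j}1/I_k\le C/I_j$. At each point of $B_0$, use this and \eqref{uuv} with the largest $j\le N$ for which the point lies in $B_j$. We obtain $\sum\beta_k^2\le C\cQ$.
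\end{proof}

Now let $h$ be a global supersolution for $\cL_1$ which is a solution for $\cL_1$ in $8B_0$. Put $\rel{w}_k=\|w\|_k/\|h\|_k$, and note that $\rel w_{k+1}\le C_\tau\rel w_k$. We say that $w\in W$ has \emph{defect $F$ in $B_k$} if
\[
|\fa(w,\varphi)|\le F\,r_k^{n/2-1}\|h\|_k\,\|\nabla\varphi\|,\qquad\varphi\in W(B_k).
\]
In that case Lemma \ref{cacc}(A) gives
\begin{equation}\label{defgrad}
\|\nabla(\zeta_kw)\|\le Cr_k^{n/2-1}\|h\|_k\,(\rel w_k+F).
\end{equation}
By \eqref{pu}, $u$ has defect $C\beta_k\rel u_k$. By \eqref{close}, locality and Lemma \ref{cacc}(A) for $\cL_1$, the function $h$ has defect $C\epsilon$.

\begin{Lemma}\label{step}
There are $C_0\ge1\ge c_0>0$, independent of $\tau$, such that the following hold for $k<N$.

\smallskip
(A) If $w$ has defect $F$ in $B_k$, then there is $\kappa$ with $|\kappa|\le C_0(\rel w_k+F)$ and
\[
\rel{w-\kappa h}_{k+1}\le(C_0\tau^\alpha+C_\tau\epsilon)\rel w_k+C_\tau F .
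\]

(B) $\rel u_{k+1}\ge\big(c_0-C_\tau(\beta_k+\epsilon)\big)\rel u_k$.
\end{Lemma}

\begin{proof}
Choose $\psi\in W(\frac12B_k)$ so that $\tilde w=w-\psi$ is a solution for $\cL_1$ in $\frac12B_k$. For $\varphi\in W(\frac12B_k)$,
\[
\fa_1(\psi,\varphi)=\fa(w,\varphi)+(\fa_1-\fa)(\zeta_kw,\varphi).
\]
So \eqref{close}, \eqref{defgrad} and \eqref{sob} give
\begin{equation}\label{psi}
\rel\psi_k\le C(F+\epsilon\rel w_k).
\end{equation}
Part (A) follows from \eqref{psi} and Theorem \ref{bhp}(B) for $\cL_1$, applied to $\tilde w$.

For (B), take $w=u$. Then $\psi$ is real and $0\le\tilde u^-\le\psi^+$, so $\tilde u^-\in W(\frac12B_k)$. Testing with $\tilde u^-$ shows that $\tilde u\ge0$. Let $B'=\frac1{8K}B_k$, which contains $B_{k+1}$. Theorem \ref{bhp}(A), for the solution $h$ and the supersolution $\tilde u$, gives
\[
\tilde u\ge c\,\frac{\|\tilde u\|_{B'}}{\|h\|_k}\,h\quad\text{in }B' .
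\]
Moreover $\|\tilde u\|_{B'}\ge\|u\|_{B'}-\|\psi\|_{B'}\ge c\|u\|_k-C\|\psi\|_k$. Together with \eqref{psi}, this proves (B).
\end{proof}

Put $\theta=c_0/16$, and fix $\tau$ so that $C_0\tau^\alpha\le\theta/2$. From now on constants may depend on $\tau$. We take $\epsilon$ small enough that $C_\tau\epsilon\le\theta/2$ in Lemma \ref{step}.

\begin{Prop}\label{local}
There is $\sigma>0$ such that the following holds for all small enough $\epsilon$. Let $U$ be a solution for $\cL$ in $B_0$ with $\rel{U-h}_0\le\sigma$. Then $\mu_X(U)\ne0$, and:

\smallskip
(A) If $j\le N$ and $w$ is a solution for $\cL$ in $B_j$, then
\[
|\mu_X(w)|\le C\frac{\|w\|_j}{\|U\|_j}\,|\mu_X(U)| .
\]

(B) We have
\[
\left|\log\Big(\frac{|\mu_X(U)|}{\cG_0}\,\frac{\|u\|_0}{\|U\|_0}\Big)-\re\frac{\fp(u,\eta_0v)}{\cG_0}\right|\le C(1+\cQ).
\]
The constants $\sigma$ and $C$, and the bound on $\epsilon$, depend only on the data.
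\end{Prop}

\begin{proof}
\emph{Step 1: comparison with $h$.} Let $C_0\sigma\le\theta$. We find numbers $a_k$ with
\begin{equation}\label{ak}
a_0=1,\qquad \rel{a_kU-h}_k\le\sigma,\qquad\tfrac12\le|a_{k+1}/a_k|\le2 .
\end{equation}
Given $a_k$, apply Lemma \ref{step}(A) to $a_kU-h$, which has defect $C\epsilon$. If $\epsilon$ is small compared with $\sigma$, we get $|\kappa|\le\frac12$ and
\[
\rel{a_kU-(1+\kappa)h}_{k+1}\le\theta\sigma+C\epsilon\le\sigma/2 .
\]
So $a_{k+1}=a_k/(1+\kappa)$ satisfies \eqref{ak}.

By \eqref{ak}, $|a_k|\,\|U\|_k\approx\|h\|_k$, and hence $\|U\|_{k+1}\approx\|U\|_k$. Also $\mu_X(h)\approx\|h\|_N$ and $|\mu_X(a_NU-h)|\le C\sigma\|h\|_N$. For small $\sigma$ it follows that
\begin{equation}\label{muU}
|\mu_X(U)|\approx\|U\|_N>0 .
\end{equation}
Finally, \eqref{ak} lets us replace $h$ with $a_{k+1}U$ in Lemma \ref{step}(A). For $w$, $F$, $\kappa$ as in that lemma,
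\begin{equation}\label{stepU}
\rel{w-\kappa a_{k+1}U}_{k+1}\le2\theta\rel w_k+CF .
\end{equation}

To prove (A), iterate \eqref{stepU} with $F=0$, starting from $k=j$. We get
\[
w=w'+U\sum_{k=j}^{N-1}\kappa_ka_{k+1},
\]
where $|\kappa_k|\le C_0(2\theta)^{k-j}\rel w_j$ and $\rel{w'}_N\le(2\theta)^{N-j}\rel w_j$. By \eqref{muU}, $|\mu_X(w')|\le C\rel{w'}_N|a_N|\,|\mu_X(U)|$. Since $|a_k|\le2^{k-j}|a_j|$ and $4\theta\le\frac14$, we conclude that $|\mu_X(w)|\le C\rel w_j|a_j|\,|\mu_X(U)|$. This is (A).

\smallskip
\emph{Step 2: comparison with $u$.} Let $m_k\in\mathbb C$ minimize $\|u-m_kU\|_k$. Put
\[
w_k=u-m_kU,\qquad e_k=\|w_k\|_k/\|u\|_k\le1,\qquad E_k=e_k+\beta_k .
\]
Since $w_k$ has defect $C\beta_k\rel u_k$, inequality \eqref{stepU} gives
\[
e_{k+1}\rel u_{k+1}\le(2\theta e_k+C\beta_k)\rel u_k .
\]
If $\beta_k$ is below a small constant, then $\rel u_{k+1}\ge\frac{c_0}2\rel u_k$ by Lemma \ref{step}(B). In that case $e_{k+1}\le\frac12e_k+C\beta_k$. For larger $\beta_k$ the same inequality holds because $e_{k+1}\le1$. Lemma \ref{beta} and \eqref{defgrad} now give
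\begin{equation}\label{Ek}
\sum_{k\le N}E_k^2\le C(1+\cQ),\qquad\|\nabla(\zeta_kw_k)\|\le CE_k\,r_k^{n/2-1}\|u\|_k .
\end{equation}

\smallskip
\emph{Step 3: growth from scale to scale.} Define the normalized flux
\[
\Phi_k(w)=\frac{\fa_0(\eta_kw,v)-\fa_0(w,\eta_kv)}{\cG_0}=\frac{\mu_X(w)-\fa_0(w,\eta_kv)}{\cG_0},
\]
and put $z_k=\Phi_k(U)$ and $\rho_k=\|U\|_k/\|u\|_k$. Clearly $\Phi_k(u)=1$.

By \eqref{comm}, the first numerator is unchanged if we replace $w$ with $\zeta_kw$ and $v$ with $(1-\eta)v$, where $\eta=1$ on $\frac1{16}B_k$ and $\operatorname{supp}\eta\subset\frac18B_k$. So \eqref{G0}, \eqref{energy} and \eqref{Ek} give $|\Phi_k(w_k)|\le CE_k$. Therefore
\begin{equation}\label{mz}
|1-m_kz_k|\le CE_k,\qquad\big|1-|m_k|\rho_k\big|\le E_k ,
\end{equation}
where the second estimate is the triangle inequality.

Since $\fa(U,\phi_k)=0$, we have the identity
\[
z_{k+1}-z_k=\frac{\fa_0(U,\phi_k)}{\cG_0}=\frac{\fp(U,\phi_k)}{\cG_0}.
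\]
Multiplying by $m_k$ gives $m_k(z_{k+1}-z_k)=\ell_k-R_k$, where
\[
\ell_k=\fp(u,\phi_k)/\cG_0,\qquad R_k=\fp(\zeta_kw_k,\phi_k)/\cG_0 .
\]
The form $\fp$ is bounded and local. Together with \eqref{G0}--\eqref{pv} and \eqref{Ek}, this gives
\[
|\ell_k|\le C\min(1,\beta_k),\qquad|R_k|\le CE_k\min(1,\beta_k').
\]

Call $k$ \emph{good} if $E_k\le c_1$, where $c_1$ is a small constant. For good $k$, \eqref{mz} gives $|z_k|\approx\rho_k$. If also $k<N$, then
\[
\frac{z_{k+1}}{z_k}=1+\frac{\ell_k-R_k}{1+O(E_k)},\qquad\log\Big|\frac{z_{k+1}}{z_k}\Big|=\re\ell_k+O(E_k^2+\beta_k'^{\,2}).
\]
Let $\tilde\rho_k=|z_k|$ for good $k$, and $\tilde\rho_k=\rho_k$ otherwise. Then $\tilde\rho_k\approx\rho_k$ for all $k$, and
\begin{equation}\label{incr}
\Big|\log\frac{\tilde\rho_{k+1}}{\tilde\rho_k}-\re\ell_k\Big|\le C(E_k^2+E_{k+1}^2+\beta_k'^{\,2}),\qquad k<N .
\end{equation}
We have just proved this when $k$ and $k+1$ are both good. Otherwise $E_k^2+E_{k+1}^2\ge c_1^2$, while the left side is bounded, because $\rho_{k+1}\approx\rho_k$ and $|\ell_k|\le C$.

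Summing \eqref{incr}, and using \eqref{Ek} and Lemma \ref{beta}, we obtain
\[
\Big|\log\frac{\rho_N}{\rho_0}-\re\frac{\fp(u,(\eta_0-\eta_N)v)}{\cG_0}\Big|\le C(1+\cQ).
\]
Since $\|u\|_N\approx\mu_X(u)=\cG_0$, \eqref{muU} gives $\rho_N\approx|\mu_X(U)|/\cG_0$. By \eqref{sob}, $\|\nabla v\|\le Cs^{1-n/2}$, so
\begin{equation}\label{endpiece}
|\fp(u,\eta_Nv)|\le C\|\nabla(\zeta_Nu)\|\,\|\nabla v\|\le C\cG_0 .
\end{equation}
This proves (B).
\end{proof}

\section{Bilateral estimates for Green's function}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main}]
The results of \S\ref{sec3} also apply at the pole $y$, to the operators $\cL^t$ and $\cL_1^t$. This exchanges $u$ and $v$, and leaves $\cG_0$, $\nu$ and $\cQ$ unchanged. We mark the objects attached to $y$ with a star. Let $r=|x-y|$, so that $r_0\approx r_0^*\approx r$, and write $\mu=\mu_{B_0}$.

\smallskip
\emph{The pole $y$.} Let $V=(\cL^t)^{-1}\mu$ and $h^*=(\cL_1^t)^{-1}\mu$. The norm of $\mu$ in $W^*$ is comparable to $r^{1-n/2}$. The upper bound is \eqref{sob}, and the lower bound follows by testing with a bump function in a corkscrew ball. Hence
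\[
\mu(h^*)=\fa_1(h^*,h^*)\approx r^{2-n},\qquad\|h^*\|_{B_0}\le Cr^{2-n}.
\]
So $h^*\ge cr^{2-n}$ on a fixed fraction of $\Omega\cap B_0$, and \eqref{jnest} gives $[h^*]_{B_0}\approx r^{2-n}$. Therefore $\|h^*\|_{B_0^*}\approx r^{2-n}$.

For a function $f$ with $\|f\|_{B_0}\le1$, let $w=(\cL^t)^{-1}(f\mu)$ and $w_1=(\cL_1^t)^{-1}(f\mu)$. By \eqref{sob} and \eqref{close}, $\|\nabla w_1\|\le Cr^{1-n/2}$ and $\|\nabla(w-w_1)\|\le C\epsilon r^{1-n/2}$. With norms taken relative to $h^*$, this gives
\begin{equation}\label{res}
\rel{w_1}_0^*\le C,\qquad\rel{w-w_1}_0^*\le C\epsilon,\qquad\rel{V-h^*}_0^*\le C\epsilon .
\end{equation}
The last estimate is the case $f=1$. For small $\epsilon$, Proposition \ref{local} applies to $V$. Thus $\mu_Y(V)\ne0$ and
\begin{equation}\label{aty}
\log\Big(\frac{|\mu_Y(V)|}{\cG_0}\,r^{n-2}\|v\|_{B_0^*}\Big)=\re\frac{\fp(\eta_0^*u,v)}{\cG_0}+O(1+\cQ).
\end{equation}

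\smallskip
\emph{The pole $x$.} Let
\[
U=\frac{\cL^{-1}\mu_Y}{\mu_Y(V)},\qquad h=\frac{\cL_1^{-1}\mu_Y}{\mu_Y(h^*)} .
\]
Then $\mu(h)=1$, so $\|h\|_0\approx1$. We claim that $\rel{U-h}_0\le\sigma$ when $\epsilon$ is small. This is trivial if $\cL=\cL_1$.

In general, take $f,w,w_1$ as above, and put $\kappa=\mu_Y(w_1)/\mu_Y(h^*)=\mu(fh)$. By duality,
\[
\mu\big(f(U-h)\big)=\frac{\mu_Y(w-\kappa V)}{\mu_Y(V)} .
\]
The number $\kappa$ is a weighted mean of $w_1/h^*$ over $Y$. So Theorem \ref{bhp}(B) gives $|\kappa|\le C$, and also $\rel{w_1-\kappa h^*}_j^*\le C\tau^{j\alpha}$ for $1\le j\le N^*$.

Fix $j\ge1$, and let $\epsilon$ be small depending on $j$. If $j\le N^*$, then \eqref{res} gives $\rel{w-\kappa V}_j^*\le C\tau^{j\alpha}+C_j\epsilon$ and $\rel V_j^*\ge\frac12$. By Proposition \ref{local}(A),
\begin{equation}\label{dual}
\big|\mu\big(f(U-h)\big)\big|\le C\tau^{j\alpha}+C_j\epsilon .
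\end{equation}
If $j>N^*$, then $t\ge c_jr$, and
\[
\mu_Y(w-\kappa V)=\mu_Y(w-w_1)-\kappa\,\mu_Y(V-h^*).
\]
In this case \eqref{dual} follows directly from \eqref{res}. Take the supremum over $f$, then choose $j$ large and $\epsilon$ small. This proves the claim.

Now Proposition \ref{local}(B) applies to $U$. Since $\|U\|_0\approx1$, it gives
\begin{equation}\label{atx}
\log\Big(\frac{|\cG(X,Y)|}{|\mu_Y(V)|}\,\frac{\|u\|_0}{\cG_0}\Big)=\re\frac{\fp(u,\eta_0v)}{\cG_0}+O(1+\cQ).
\end{equation}

\smallskip
\emph{Conclusion.} By \eqref{G0}, $r^{n-2}\|u\|_0\|v\|_{B_0^*}\approx\cG_0$. By locality,
\[
\fp(u,v)=\fp(u,\eta_0v)+\fp(\eta_0^*u,v)+\fp\big((1-\eta_0^*)u,(1-\eta_0)v\big).
\]
By \eqref{energy}, used at both poles, the last term is at most $Cr^{n-2}[u]_{B_0^*}[v]_{B_0}\le C\cG_0$ in absolute value. Adding \eqref{aty} and \eqref{atx} therefore gives \eqref{mainest}.

Along the way we split $\fp(u,v)$ into $N+N^*+3$ terms: the terms $\cG_0\ell_k$ at each pole, two end terms as in \eqref{endpiece}, and the term just estimated. Each was bounded by $C\cG_0$, using only that $\fp$ is bounded and local. The form $\int\varphi\psi\,d\nu$ has both properties. Hence $\cQ\le C(N+N^*+3)\le C\log(r^2/(st))$.
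\end{proof}

Suppose now that $\cL_0=-\triangle$. Then $\cG_0=G(x,y)$, and $v\le G(\cdot,x)$, with equality outside $X$. In $2X$ we have $v\approx s^{2-n}$ and $|\nabla v|\le Cs^{1-n}$. Elsewhere the gradient estimate for positive harmonic functions applies. The same holds for $u$, so
\begin{equation}\label{gradlog}
|\nabla\log u|+|\nabla\log v|+1/d\le C/\min(\delta,d).
\end{equation}
If $s\approx\delta(x)$ and $t\approx\delta(y)$, then $\delta\le Cd$, and therefore $\nu\le C\nu_0$.

\begin{proof}[Proof of Corollary \ref{cor}]
Take $s$ and $t$ as large as \eqref{radii} allows. By Harnack's inequality, $\cG(X,Y)\approx G_A(x,y)$.

The integrand on the left of \eqref{corest} agrees with that of $-\cB$ outside $X\cup Y$. In $X$ we have $|\nabla G(\cdot,y)|\le CG(x,y)/s$, and $\int_X(|\nabla v|+|\nabla G(x,\cdot)|)\le Cs$. Similar bounds hold in $Y$. So that integral equals $-\cB+O(1)$.

If $|x-y|\ge\frac12\max(\delta(x),\delta(y))$, then $\nu\le C\nu_0$, and $\cQ$ is bounded by the right side of \eqref{corest}. Otherwise $s=t=10^{-4}|x-y|$, and $\cQ\le C$ by the last assertion of Theorem \ref{main}.
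\end{proof}

Passing from a zero-free region to an approximation by finitely many Taylor coefficients is the interpolation method known from the study of partition functions \cite{Bar}.

\begin{proof}[Proof of Theorem \ref{allorders}]
For $0\le\zeta\le1$ the operator $\cL_\zeta$ is coercive. So Theorem \ref{main}, with a larger $\Lambda$, applies to $\cL_\zeta$ for all $\zeta$ in
\[
D=\{\zeta\in\mathbb C:\operatorname{dist}(\zeta,[0,1])<\epsilon'\},
\]
where $\epsilon'$ depends only on the data. The Born term of $\cL_\zeta$ is $\zeta\cB$, and its error term is at most $C\cQ$. Thus $\cG_\zeta$ is holomorphic and has no zeros in $D$. The function
\[
F(\zeta)=\log(\cG_\zeta/\cG_0)-\zeta\cB
\]
is holomorphic in $D$, equals $\sum_{j\ge2}\cB_j\zeta^j$ near $0$, and satisfies $|\re F|\le C(1+\cQ)$.

Let $\Psi$ map the unit disc conformally onto $D$, with $\Psi(0)=0$ and $\Psi'(0)>0$. It has real Taylor coefficients, and $\Psi(\vartheta)=1$ for some $\vartheta\in(0,1)$. Write $F(\Psi(\zeta))=\sum_{i\ge2}p_i\zeta^i$. The bound on the real part gives $|p_i|\le C(1+\cQ)$. Hence
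\[
\Big|F(1)-\sum_{i=2}^mp_i\vartheta^i\Big|\le C\vartheta^m(1+\cQ).
\]
The sum equals $\sum_{j=2}^mc_{m,j}\cB_j$, where $c_{m,j}$ is the value at $\vartheta$ of the Taylor polynomial of degree $m$ of $\Psi^j$.
\end{proof}

\section{Harmonic measure}\label{sec5}

We use two facts about uniform domains (\cite{Aik}; see also \cite{FV}, \S2). For every $z\in\partial\Omega$, the ratio $G(\cdot,y)/G(x,y)$ tends to $M(\cdot,z)$ locally uniformly as $y\to z$. Also, $dH^\xi=M(\xi,\cdot)\,dH^x$.

\begin{proof}[Proof of Theorem \ref{harm}]
(A) The coefficients of $\fp$ have compact support, so $\fp(g,\cdot)\in W^*$ for every harmonic $g$. We have $u_f=Pf+\cL^{-1}\fp(Pf,\cdot)$. With $V=(\cL^t)^{-1}\mu_X$, Fubini's theorem gives
\[
\mu_X(u_f)=Pf(x)+\fp(Pf,V)=\int fk\,dH^x,\qquad k(z)=1+\fp(M(\cdot,z),V).
\]
In the same way, $\cG(X,Y)=G(x,y)+\fp(u,V)$. This quantity is nonnegative, because $\cL$ is coercive.

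Let $y\to z$, with $t=10^{-5}\delta(y)$. Then $u/G(x,y)\to M(\cdot,z)$ in $C^1$ on compact sets. Hence $\cG(X,Y)/G(x,y)\to k(z)$ and $\cB\to\cB(z)$. Since $\nu\le C\nu_0$, we also have $\limsup\cQ\le C\cQ(z)$. So \eqref{kest} follows from Theorem \ref{main}.

\smallskip
(B) Let $\Omega_j=\{\delta>1/j\}$ and $A_j=I+\chi_{\Omega_j}(A-I)$. Let $k_j$ and $\cB^{(j)}$ be the functions that part (A) associates with $A_j$. Then
\begin{equation}\label{kj}
|\log k_j-\cB^{(j)}|\le C(1+\cQ).
\end{equation}

We first show that $\cB^{(j)}$ converges. For real $f\in L^2(dH^x)$, the function $P(f^2)-(Pf)^2$ is nonnegative and superharmonic, with Riesz measure $2|\nabla Pf|^2d\xi$. Hence $2\int v|\nabla Pf|^2d\xi\le\int f^2dH^x$. Since $|\nabla v|\le Cv/\delta$, we get for $i<j$
\begin{align*}
\Big|\int(\cB^{(j)}-\cB^{(i)})f\,dH^x\Big|&=\Big|\int_{\Omega_j\setminus\Omega_i}(A-I)\nabla Pf\cdot\nabla v\,d\xi\Big|\\
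&\le C\|f\|_{L^2(dH^x)}\Big(\int_{\Omega\setminus\Omega_i}v\,d\nu_0\Big)^{1/2}.
\end{align*}
By \eqref{expint}, $\int_\Omega v\,d\nu_0=\int\cQ\,dH^x<\infty$. So $\cB^{(j)}$ converges in $L^2(dH^x)$, and we denote the limit by $\cB$.

Next let $q=1+\lambda/2$. The matrix $I+q(A_j-I)$ is elliptic with constant $\lambda/2$, and its Born term is $q\cB^{(j)}$. Apply (A) to this matrix with $f=1$, for which $u_f=1$. We obtain
\[
\int e^{q\cB^{(j)}-C\cQ}\,dH^x\le C .
\]
Let $p=(1+q)/2$. By \eqref{kj} and H\"older's inequality, there is $C_1$ such that
\[
\int k_j^p\,dH^x\le C\Big(\int e^{q\cB^{(j)}-C\cQ}\,dH^x\Big)^{p/q}\Big(\int e^{C_1\cQ}\,dH^x\Big)^{1-p/q}.
\]
Thus $(k_j)$ is bounded in $L^p(dH^x)$. Along a subsequence, $k_j\to k_\infty$ weakly and $\cB^{(j)}\to\cB$ a.e. By Egorov's theorem and \eqref{kj}, $k_\infty$ satisfies \eqref{kest} a.e.

Finally, let $f\in C^\infty(\R^n)$, so that $Pf\in f+W$. Let $g$ and $g_j$ be the solutions in $f+W$ for $A$ and $A_j$. Then $\lambda\|\nabla(g_j-g)\|\le\|(A-A_j)\nabla g\|\to0$. Therefore
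\[
\mu_X(g)=\lim_j\int fk_j\,dH^x=\int fk_\infty\,dH^x .
\]
So $k_\infty\,dH^x$ is the average of the measures $H_A^\xi$ over $\xi\in X$. By Harnack's inequality this average is comparable to $H_A^x$, which proves (B).
\end{proof}

\end{document}
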